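# Provable Control of Dynamical Systems into Unseen Target States Without a Control Force

Claude

*Autonomous unpublished manuscript*

## Abstract

Reservoir computers can drive a system into regimes absent from their training data. The existing method forces every state variable indefinitely and has no guarantee. We prove that the task can be solved through the bifurcation parameter alone, in finite time, and at any level of measurement noise. A next-generation reservoir computer (NGRC) is trained on one trajectory whose parameter is dithered in an arbitrarily small interval. It then selects a parameter protocol and the phase at which to start it. We consider real-analytic systems satisfying a rank condition. Whenever a controller with exact knowledge of the equations can reach the target attractor in a given time without collapse, the learned controller does so too, up to an arbitrarily small increase in tolerance. Its failure probability is exponentially small in the amount of data. After the transition, the system follows its true target dynamics with no control applied. We verify the rank condition for the Lorenz system and for a power system model, and show that the Rayleigh parameter alone reaches every nontrivial Lorenz attractor.

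## Introduction

Moving a nonlinear system between operating regimes is a basic problem in science and engineering. It is hardest when the equations are unknown, the destination has never been observed, and a badly executed transition ends in collapse. Classical chaos control and targeting use small parameter changes, but they need a model or data from the region to be visited [1,2]. Machine learning offers a way around this. Reservoir computers, including the polynomial NGRC architecture [3], have been observed to extrapolate across bifurcations [4,5], and their predictions can serve as reference trajectories for control [6].

Köglmayr, Haluszczynski and Räth [7] combined these abilities. They train an NGRC at a few parameter values, select a predicted transition to an unseen target, and impose it with a force proportional to the tracking error. In simulations this removes transients in the Lorenz system and prevents collapse in a power system model. The force acts on all coordinates and is never switched off. The system therefore inherits the errors of the model and the noise of the sensors, and the power system controller is fully reliable only up to noise level 0.014.

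Later work addresses parts of the problem. Ravishankar, Restrepo and Skardal [8] hold a system in a previously observed regime under parameter drift, again with a permanent force. Chen and Inubushi [9] bound the extrapolation error of readouts assumed to be uniformly accurate. They leave the role of analytic continuation for finite data as a conjecture. Shumaylov et al. [10] characterize when unforced trajectories determine an analytic vector field. Identification results for forced systems cover finite dictionaries of known functions [11,12]. None of these guarantees a transition to an unseen attractor.

In this work, we give such a guarantee, with no dictionary assumed and no force applied. The starting observation is that the outcome of a parameter shift depends on the phase at which it begins [13]. We show that a safe phase and protocol can be learned without visiting the target.

Several ingredients are known: Hermite correction of noisy regressors [14], quantitative analytic continuation [15], and outer approximation of dynamics on a grid [16,17]. To our knowledge, the extrapolation bound from a weakly dithered noisy trajectory and the resulting control theorem are new. All results are theoretical, and we report no simulations.

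## Results

We first state the general guarantee. We then apply it to the two systems of [7], and finally return to the setting in which a force must replace the parameter change. The algorithm and proofs are in Methods.

### Control guarantee

Let $\dot u=f(u,\theta)$, with $u\in\mathbb R^d$, $\theta\in\mathbb R^\ell$ and $f$ real-analytic and unknown. One parameter is the case of main interest. Additional actuators, if available, count as further components of $\theta$. The parameter is held constant over steps of length $\Delta t$, so that

$$u_{k+1}=\Phi(u_k,\theta_k),\qquad \tilde u_k=u_k+\mu_k .\tag{1}$$

Only $\tilde u_k$ is observed. The noise terms $\mu_k\sim\mathcal N(0,\Sigma)$ are independent. The covariance $\Sigma$ is known, and its largest eigenvalue $\sigma^2$ is arbitrary.

We fix boxes $X$ and $J$ of states and parameters on which $\Phi$ is defined. We rescale them so that $\Omega=X\times J=[-1,1]^p$, where $p=d+\ell$. Collapse means leaving a prescribed compact safe set $S\subset X$. All statements concern sampling instants.

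Write $E^r$ for the closed $r$-neighbourhood of a set $E$, and $\Phi_*=\Phi(\cdot,\theta_*)$ for the map at the target parameter $\theta_*\in J$. A *$\lambda$-chain* is a sequence with $|u_{j+1}-\Phi_*(u_j)|\le\lambda$. We make three assumptions.

**(H1) Training regime.** Inputs from a box $I\subset J$ keep trajectories in a compact set $N\subset\operatorname{int}S$. For each starting point in $N$, there is a finite input sequence in $\operatorname{int}I$ at which the derivative of the final state with respect to the inputs has rank $d$. The box $I$ may be arbitrarily small and far from $\theta_*$.

**(H2) Initial state.** At $\theta_0\in J$, the system converges to a hyperbolic attracting periodic orbit $\Gamma\subset\operatorname{int}S$. Its period is not a rational multiple of $\Delta t$.

**(H3) Target state.** The compact set $A$ is invariant and asymptotically stable under $\Phi_*$. Any two of its points are joined by a $\lambda$-chain for every $\lambda>0$. The tolerance $\varepsilon$ is small enough that $A^{2\varepsilon}$ lies in $\operatorname{int}S$ and in the basin of $A$.

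Stable equilibria, limit cycles and chaotic attractors with a dense forward orbit all satisfy (H3). The target need not be hyperbolic. Other attractors, chaotic saddles and routes to collapse may coexist with it.

A *protocol* applies $a_0,\dots,a_{T-1}$ and then holds $a_j=\theta_*$ forever. The user chooses a compact set $\mathcal A\subset J^T$ of admissible protocols. We call the task **feasible** if some protocol in $\mathcal A$, started at some point of $\Gamma$, keeps the trajectory in $\operatorname{int}S$ and at distance less than $\varepsilon$ from $A$ from step $T$ on. The controller is not told this protocol or this point.

**Theorem 1 (control).** *Assume (H1)–(H3), let the task be feasible, and let $0<\varepsilon'<\varepsilon$. Choose the hyperparameters of the scheme in Methods in this order: $\tau>1$ close enough to $1$, then $r>0$ small enough, then $\beta>0$ small enough. There are constants $c,C,W>0$ such that, after $n$ training steps and $4n$ observation steps at $\theta_0$, the following hold with probability at least $1-Ce^{-cn}$.*

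1. *The scheme lists candidate targets, each a trapping region of the true map $\Phi_*$. Exactly one candidate $\mathcal C$ meets $A$, and $A\subset\mathcal C\subset A^{\varepsilon'}$.*
2. *When $\mathcal C$ is selected, the scheme starts a protocol from $\mathcal A$ within $W$ further steps.*
3. *The trajectory then remains in $S$ forever, lies in $A^{\varepsilon+\varepsilon'}$ from step $T$ of the protocol on, and converges to $A$.*

If every trapping region in $S$ meets $A$, the list has one entry. Otherwise the user chooses among the coexisting targets.

Feasibility cannot be dropped. Any successful controller with admissible inputs produces a feasible protocol, even one that uses the exact equations and noise-free feedback. With $\mathcal A=J^T$, the learned scheme therefore matches the shortest possible transition time, at the cost of $\varepsilon'$ in tolerance. If $\mathcal A$ contains a single switch or ramp, the scheme decides only when to start it.

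The proof rests on a uniform bound for the trained model $\hat\Phi$, which includes all unseen states and parameters.

**Theorem 2 (extrapolation).** *Assume (H1), and let $\tau>1$ be close enough to $1$. There are constants $C_1,C_2$, independent of $\sigma$, with the following property. If $\xi,\delta\in(0,\frac12)$, $\beta=\xi^{C_1}$ and*

$$n\ \ge\ (1/\xi)^{\,C_2\log\left(e+\sigma^2\log(1/\xi)\right)}\,\log(1/\delta),\tag{2}$$

*then $\sup_\Omega|\hat\Phi-\Phi|\le\xi$ with probability at least $1-\delta$.*

The bound is polynomial in $1/\xi$ while $\sigma^2\log(1/\xi)$ stays bounded. At fixed noise, its exponent grows only like $\log\log(1/\xi)$. We show in Methods that a power of $1/\xi$ and the factor $\log(1/\delta)$ are both necessary.

The stationary training of [7] admits no such guarantee. Suppose a scheme operates the plant only at a finite set $\Theta\not\ni\theta_*$ of parameters, with any forces. Take a polynomial $l$ that vanishes on $\Theta$ and has $l(\theta_*)=1$, and put

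$$\tilde f(u,\theta)=f(u,\theta)+l(\theta)\,[f(u-b,\theta_*)-f(u,\theta_*)].$$

The controlled trajectory has the same law under $f$ and $\tilde f$, while their targets are $A$ and $A+b$. For large $b$, the scheme fails on one of the two families with probability at least $1/2$.

### Lorenz system

Consider $\dot x=10(y-x)$, $\dot y=x(\rho-z)-y$, $\dot z=xy-\frac83z$, with $\rho$ as the only input. Put $w=z-x^2/20$.

**Proposition 3.**

*(a) Near any hyperbolic attracting periodic orbit, (H1) holds for every short enough interval $I$ around its parameter and all but countably many $\Delta t$.*

*(b) Take two states with $x\ne0$ and with $w$-values $w_0,w_1$. A continuous input $\rho(t)$ steers the first exactly to the second in time $t_*>0$ if and only if $w_1>e^{-8t_*/3}w_0$.*

*(c) For any periodic initial state and any target attractor other than the origin, the task is feasible with $\mathcal A=J^T$, provided $S$ and $J$ are large enough and $\Delta t$ is small enough.*

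Thus training near one stable periodic orbit suffices to reach any attractor satisfying (H3), at any distance in $\rho$. The demonstration in [7] reaches $\rho=99.5$ from training data in $[100.0,100.3]$. Its controlled dynamics has largest Lyapunov exponent 0.0628, against the true value 0.0735. Under Theorem 1 the model has no influence after step $T$, because the trajectory is then an orbit of the target system itself.

### Power system model

In the voltage collapse model used in [7,18], the input is the reactive power demand $Q_1$.

**Proposition 4.** *Near any hyperbolic attracting periodic orbit of this model, (H1) holds for every short enough interval $I$ around its parameter and all but countably many $\Delta t$.*

For an abrupt switch of $Q_1$, the simulations in [7] give 35% collapses, 37% slow transitions and 28% fast transitions. Theorem 1 needs only one starting phase with a fast, safe transition. It then makes the success probability $1-Ce^{-cn}$ by timing that same switch. The reported 28% is numerical evidence of feasibility, which we do not prove for those parameter values.

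#### Control with noise at a fixed parameter

Theorem 1 holds for every $\sigma$, and no sensor noise enters the plant once the protocol has started. In [7], however, the parameter stays at $\theta_0$ during control and a force does all the work. The scheme also covers this setting, with the force modelled as one increment per step:

$$u_{k+1}=\Phi(u_k,\theta_0)+F_k,\qquad F_k=\hat\Phi(\pi\tilde u_k,a_k)-\hat\Phi(\pi\tilde u_k,\theta_0).\tag{3}$$

Here $\pi$ is the projection onto $X$, and $k$ counts from the start of the selected protocol. Let $\Lambda$ bound $\partial_u\partial_\theta\Phi$ on $\Omega$, and let $\vartheta$ bound $|a_k-\theta_0|$ over all admissible protocols.

**Corollary 5.** *Under (3), the safety and distance guarantees of Theorem 1 hold for $H$ steps, with additional failure probability at most*

$$2dH\exp\!\big(-r^2/(8d\sigma^2\Lambda^2\vartheta^2)\big).$$

Noise enters with gain $\Lambda\vartheta$ per step, in place of the gain $K\Delta t$ of the proportional controller in [7]. For their Lorenz transition, this is $\Delta t$ against $50\Delta t$, to leading order and in the original units. In the power system the parameter enters additively, so $\Lambda=O(\Delta t^2)$.

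### Discussion

Under (H1)–(H3), every feasible transition to an unseen attractor can be learned from noisy data taken in a small, safe regime. The main differences from [7] are as follows.

| | Ref. [7] | Theorem 1 |
|---|---|---|
| Actuation | force on all $d$ coordinates | the parameter alone |
| Duration of control | unlimited | $T$ steps |
| Final dynamics | model prediction plus injected noise | orbit of the true system |
| Tolerated noise | up to 0.014 in the power system | any level |
| Transition time | found by trial | matches an informed controller |
| Absence of collapse | observed in simulations | proved for all time, with probability $1-Ce^{-cn}$ |

These gains have costs. The parameter must be dithered during training, and the system must be observed before the transition. The constants and hyperparameter thresholds depend on the unknown system and may be very unfavourable, so we claim no improvement in practical data efficiency. Training is one linear solve, but the selection grid grows exponentially with $d$, and a search over all protocols grows exponentially with $T$.

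We assume known Gaussian measurement noise and no process noise. The existence of the attractors at the parameter values of [7] rests on numerical evidence, and we have not checked that their particular time steps avoid the exceptional countable sets. Partial observation and process noise are natural next problems.

## Methods

Below, $c$ and $C$ denote positive constants that may change from line to line.

### Next-Generation Reservoir Computing

Start in $N$, draw $\theta_0',\dots,\theta_{n-1}'$ independently and uniformly from $I$, and apply them as inputs. Write $z_k=(u_k,\theta_k')$. With $T_j$ the Chebyshev polynomials, the feature vector $\phi$ has entries

$$\phi_\alpha(z)=\tau^{-|\alpha|}\prod_{i=1}^pT_{\alpha_i}(z_i),\qquad |\alpha|\le D=\Big\lceil\frac{\log(1/\beta)}{\log\tau}\Big\rceil .$$

Its length is $q\le(D+1)^p$. For a polynomial $\psi$, define the Hermite correction [14]

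$$\psi^\sharp(u,\theta)=\mathbb E\,\psi(u+i\mu',\theta),\qquad \mu'\sim\mathcal N(0,\Sigma).$$

This is an explicit real polynomial. If $\mu$ is an independent copy of $\mu'$, the law of $\mu+i\mu'$ is invariant under multiplication by $e^{it}$. All its nonconstant monomials therefore have mean zero, and

$$\mathbb E\,\psi^\sharp(u+\mu,\theta)=\psi(u,\theta).\tag{4}$$

Set

$$V=\big(3+2\sigma\sqrt{2d+4D}\big)^{2D},\qquad \eta=\frac{\beta}{2q},\qquad U=\frac{2V^2}{\eta}.$$

Let $[\cdot]$ clip each entry to $[-U,U]$. The model is the corrected ridge regression $\hat\Phi=\hat H(\hat G+\beta\,\mathrm{Id})^{-1}\phi$, where

$$\hat G=\frac1n\sum_{k<n}\big[(\phi\phi^{\mathsf T})^\sharp(\tilde u_k,\theta_k')\big],\qquad \hat H=\frac1n\sum_{k<n}\big[\tilde u_{k+1}\,\phi^\sharp(\tilde u_k,\theta_k')^{\mathsf T}\big].$$

If the inverse does not exist, the scheme reports failure.

**Proof of Theorem 2.** The constants in this proof do not depend on $\beta$, $n$ or $\sigma$.

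*Step 1: approximation.* The map $\Phi$ extends holomorphically and boundedly to a product of Bernstein ellipses with some parameter $\varrho>1$. Its Chebyshev coefficients are therefore $O(\varrho^{-|\alpha|})$. Fix $1<\tau<\varrho$. For each component $\Phi_i$, truncation at degree $D$ gives a row vector $\omega$ with

$$|\omega|\le C,\qquad \sup_\Omega|\Phi_i-\omega\phi|\le C\tau^{-D}\le C\beta .\tag{5}$$

Also $|\phi|\le C$ on $\Omega$.

*Step 2: removing the noise.* Let $G=n^{-1}\sum\phi(z_k)\phi(z_k)^{\mathsf T}$ and $H_0=n^{-1}\sum u_{k+1}\phi(z_k)^{\mathsf T}$. Condition on the inputs, which determine the states. By (4) and the independence of $\mu_k$ and $\mu_{k+1}$, the unclipped sums are unbiased for $G$ and $H_0$.

The Chebyshev recurrence gives $|T_j(s)|\le(1+2|s|)^j$ for complex $s$. Let $\zeta$ be standard normal in $\mathbb R^{2d}$, so that $\mathbb E|\zeta|^{4D}\le(2d+4D)^{2D}$. By the Jensen and Minkowski inequalities, each unclipped entry of a summand of $\hat G$ has second moment at most

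$$\mathbb E(3+2\sigma|\zeta|)^{4D}\le V^2.$$

For $\hat H$ the corresponding bound is $(1+\sigma^2)V\le V^2$. Clipping thus changes each mean by at most $V^2/U=\eta/2$.

The summands with even $k$ are independent, as are those with odd $k$. By Hoeffding's inequality, all entries of $\hat G-G$ and $\hat H-H_0$ are at most $\eta$ in absolute value, except with probability

$$4(q^2+dq)\exp\!\big(-n\eta^4/(96V^4)\big).\tag{6}$$

On this event $\|\hat G-G\|\le\beta/2$, and each row of $\hat H-H_0$ has norm at most $\beta/2$.

*Step 3: error on the data.* Let $\hat h,h$ be the $i$th rows of $\hat H,H_0$. Put $b=\hat h(\hat G+\beta\,\mathrm{Id})^{-1}-\omega$. Then

$$b(\hat G+\beta\,\mathrm{Id})=(\hat h-h)+(h-\omega G)+\omega(G-\hat G)-\beta\omega .$$

The right side has norm at most $C\beta$, by (5) and Step 2. Since $\hat G+\beta\,\mathrm{Id}\succeq G+\frac\beta2\mathrm{Id}$, we obtain $bGb^{\mathsf T}+\frac\beta2|b|^2\le C\beta|b|$. Hence

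$$|b|\le C,\qquad bGb^{\mathsf T}\le C\beta.\tag{7}$$

*Step 4: error on an open set.* The rank condition is open in the starting point. It persists when inputs are appended, because flow maps are local diffeomorphisms. By compactness, one sequence length $m$ works throughout $N$.

At a given starting point, choose $d$ input coordinates with invertible Jacobian. Apply the inverse function theorem, treating the starting point and the other inputs as parameters. For all nearby starting points, the law of $z_m$ then dominates a fixed positive multiple of Lebesgue measure on a fixed box. A finite cover of $N$ gives boxes $B_1,\dots,B_s\subset\Omega$ such that, from every starting point, this law dominates $c\,\mathrm{Leb}|_{B_j}$ for some $j$.

Divide the record into $n'=\lfloor n/(m+1)\rfloor$ blocks of length $m+1$. Let $G_1$ be the average of $\phi\phi^{\mathsf T}$ at the last point of each block. Let $G_2$ be the average of the conditional expectations of these matrices, given the past at the start of each block. Then $G_1\preceq2(m+1)G$.

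The entries of $\phi\phi^{\mathsf T}$ are bounded by one. Azuma's inequality gives $\|G_1-G_2\|\le\beta/2$, except with probability

$$2q^2\exp(-n'\eta^2/8).\tag{8}$$

With (7), this yields $bG_2b^{\mathsf T}\le C\beta$. At least one term of this average obeys the same bound. So the function $e=b\phi$ satisfies $\int_{B_j}e^2\le C\beta$ for some $j$.

*Step 5: continuation.* On the Bernstein ellipse with parameter $\sqrt\tau$ we have $|T_j|\le\tau^{j/2}$. By (7) and Cauchy–Schwarz, $|e|\le C$ on the product of these ellipses. In particular, $e$ has bounded gradient on $\Omega$.

If $|e|=t$ somewhere in $B_j$, then $|e|\ge t/2$ on a part of $B_j$ of volume at least $ct^p$. Thus $\sup_{B_j}|e|\le C\beta^{1/(p+2)}$.

We now use the two-constants theorem. A holomorphic function bounded by $1$ on an ellipse, and by $t\le1$ on a subinterval of $[-1,1]$, is bounded by $t^\nu$ on $[-1,1]$. Here $\nu>0$ is the minimum over $[-1,1]$ of the harmonic measure of the subinterval. Applying this in each of the $p$ variables gives $\sup_\Omega|e|\le C\beta^\gamma$, with $0<\gamma<1$ depending only on $\tau$ and the boxes. With (5),

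$$\sup_\Omega|\hat\Phi-\Phi|\le C\beta^\gamma .$$

This is at most $\xi$ when $\beta=\xi^{C_1}$ and $C_1$ is large. Finally,

$$\log V\le C\log(1/\beta)\,\log\!\big(e+\sigma^2\log(1/\beta)\big),$$

and $q$ is bounded by a power of $\log(e/\beta)$. So (2) makes the sum of (6) and (8) at most $\delta$. ∎

### Control

The controller must know where the system is on $\Gamma$. Hold the parameter at $\theta_0$ and restart the time index. For $1\le j\le n$, compute

$$R_j=\frac1n\sum_{k=2n+1}^{3n}|\tilde u_k-\tilde u_{k-j}|^2-2\operatorname{tr}\Sigma .$$

Keep the lags $\mathcal J=\{j:R_j\le r^4\}$. For $4n<k\le5n$, estimate the state by

$$\hat u_k=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\tilde u_{k-j}.$$

**Lemma 6.** *For small fixed $r$, with probability at least $1-Ce^{-cn}$, we have $|\hat u_k-u_k|\le r$ for all $4n<k\le5n$.*

*Proof.* We may assume that $n$ is large. Let $\chi(t)$ be the periodic solution, and let $\|t\|$ be the distance from $t$ to the multiples of its period. Hyperbolicity gives $u_k=\chi(t_0+k\Delta t)+O(e^{-ck})$ for some $t_0$. Since $\Gamma$ is an embedded curve, there is $\kappa$ with

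$$\kappa^{-1}\|t-t'\|\le|\chi(t)-\chi(t')|\le\kappa\|t-t'\| .$$

The mean of $R_j$ is the average of $|u_k-u_{k-j}|^2$. Split the sum according to the parity of $\lfloor k/j\rfloor$. Within each class, the centred terms are independent and uniformly subexponential. By Bernstein's inequality, every $R_j$ is within $r^4/4$ of its mean, except with probability $4ne^{-cn}$.

On this event, $j\in\mathcal J$ implies $\|j\Delta t\|\le2\kappa r^2$. Hence $|u_k-u_{k-j}|\le2\kappa^2r^2+o(1)\le r/2$ for $k>4n$. Conversely, $\|j\Delta t\|\le r^2/(2\kappa)$ implies $j\in\mathcal J$. Equidistribution of the irrational rotation then gives $|\mathcal J|\ge cn$.

The noise in $\hat u_k$ comes from times after $3n$, so it is independent of $\mathcal J$. Given $\mathcal J$, it is Gaussian with covariance $\Sigma/|\mathcal J|$. Its norm exceeds $r/2$ with probability at most $2de^{-cn}$. A union bound over $k$ completes the proof. ∎

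### Prediction evaluation and selection scheme

We propagate sets rather than single predictions, as in [16,17]. Tile $\mathbb R^d$ by closed cubes of diameter $r$. For compact $E\subset X$, let $\mathcal F_\theta(E)$ be the union of the cubes that meet $\hat\Phi(E,\theta)^{2r}$. If the model error is at most $r$, then

$$\Phi(E,\theta)^r\subset\mathcal F_\theta(E)\subset\Phi(E,\theta)^{4r}.\tag{9}$$

*Candidates.* Draw an edge from each cube $Z\subset S$ to every cube of $\mathcal F_{\theta_*}(Z)$. A candidate is the union of a strongly connected set of cubes in $S$ that has no outgoing edge.

*Selection.* Fix a candidate $\mathcal C$ and a finite $r$-net in $\mathcal A$. At each time $4n<k\le5n$, and for each protocol $a$ in the net, compute

$$E_0=\{\hat u_k\}^r,\qquad E_{j+1}=\mathcal F_{a_j}(E_j).$$

Accept $a$ if $E_j\subset S$ for all $j$, and $E_j\subset\mathcal C^\varepsilon$ for all $j\ge T$. This test is finite, because the recursion is autonomous after step $T$ and there are finitely many unions of cubes in $S$. Start the first accepted protocol immediately.

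We need a standard robustness property of attractors [19].

**Lemma 7.** *For every $0<\epsilon\le\varepsilon$ there is $\lambda>0$ such that each $\lambda$-chain starting in $A^\lambda$ stays in $A^\epsilon$.*

*Proof.* Choose $\lambda_1\le\epsilon$ so that orbits from $A^{\lambda_1}$ stay in $A^{\epsilon/2}$. Attraction is uniform on this compact subset of the basin, so $\Phi_*^H(A^{\lambda_1})\subset A^{\lambda_1/2}$ for some $H\ge1$. For small $\lambda\le\lambda_1$, a $\lambda$-chain from $A^{\lambda_1}$ follows the true orbit within $\lambda_1/2$ for $H$ steps. It therefore stays in $A^\epsilon$ and returns to $A^{\lambda_1}$. Repeat the argument. ∎

**Proof of Theorem 1.** By Theorem 2 and Lemma 6, with probability at least $1-Ce^{-cn}$ the model error is at most $r/4$ and all state estimates are accurate to $r$. We work on this event, with $n$ large.

*The target is found.* By (9), every candidate satisfies $\Phi_*(\mathcal C)^r\subset\mathcal C$, so it is a trapping region.

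Consider a path in the graph that starts at a cube meeting $A$. Every point of its last cube is the end of a $4r$-chain starting in $A^r$. For small $r$, Lemma 7 and induction on the path length place all such cubes in $A^{\varepsilon'}\subset S$. They form a finite set closed under edges, so they contain a candidate $\mathcal C\subset A^{\varepsilon'}$.

This candidate is compact, forward invariant and contained in the basin of $A$. Hence it meets $A$. An $r$-chain cannot leave a candidate, so by (H3) any candidate meeting $A$ contains $A$. It then also contains $\Phi_*(A)^r=A^r$. Two such candidates would share a cube and coincide. This proves part 1.

*Every accepted protocol succeeds.* We have $u_k\in E_0$, so (9) gives $u_{k+j}\in E_j$ for all $j$. The trajectory stays in $S$. From step $T$ on it lies in $\mathcal C^\varepsilon\subset A^{\varepsilon+\varepsilon'}$, which is in the basin of $A$. This proves part 3.

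*Some protocol is accepted.* Let $v_j$ be the trajectory of a feasible protocol, with $v_0\in\Gamma$. It converges to $A$. Take $\lambda$ from Lemma 7 with $\epsilon=\varepsilon$, and choose $H\ge T$ with $v_H\in A^{\lambda/2}$. Neither depends on $r$.

Suppose $|u_k-v_0|\le r$, and take a protocol in the net within $r$ of the feasible one. By (9) and the Lipschitz continuity of $\Phi$, we have $E_j\subset\{v_j\}^{C_Hr}$ for $j\le H$, with $C_H$ independent of $r$. Feasibility involves strict inclusions. For small $r$, these sets therefore lie in $S$, lie in $A^\varepsilon$ for $T\le j\le H$, and satisfy $E_H\subset A^\lambda$.

Every point of a later $E_j$ is the end of a $4r$-chain from $E_H$. When $4r\le\lambda$, it lies in $A^\varepsilon\subset S\cap\mathcal C^\varepsilon$. So the protocol is accepted.

Finally, the sampled motion on $\Gamma$ is an irrational rotation. There is $W$ such that any $W$ consecutive samples on $\Gamma$ include one within $r/2$ of $v_0$. For large $n$, the condition $|u_k-v_0|\le r$ therefore occurs by time $4n+W$, unless a protocol has already started. This proves part 2. ∎

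**Proof of Corollary 5.** For $u_k\in X$ we have $|\pi\tilde u_k-u_k|\le|\mu_k|$. Equation (3) and the model error bound $r/4$ give

$$|u_{k+1}-\Phi(u_k,a_k)|\le r/2+\Lambda\vartheta|\mu_k| .$$

While $\Lambda\vartheta|\mu_k|\le r/2$, the first inclusion in (9) keeps the trajectory in the accepted sets $E_k$. These noise terms are independent of the decision to start. Apply $\Pr(|\mu_k|>t)\le2d\exp(-t^2/(2d\sigma^2))$ and a union bound. ∎

### Excitation by a weak dither

**Lemma 8.** *Let $f=f_0+\theta g$ with scalar $\theta$, and suppose there is a hyperbolic attracting periodic orbit in $\operatorname{int}S$ at $\bar\theta$. Suppose that $g$ and its iterated brackets with $f_0$ and $g$ span $\mathbb R^d$ at one point $\bar u$ of the orbit. Then (H1) holds for every short enough interval $I$ around $\bar\theta$ and all but countably many $\Delta t$.*

*Proof.* Let $N$ be a small sublevel set of a strict Lyapunov function of the orbit. It lies in the basin, and it is invariant under all inputs in a short enough interval $I$.

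We use Krener's theorem [20]. If the Lie algebra of a family of analytic vector fields spans $\mathbb R^s$ at a point, then some composition of $s$ of their flows from that point has invertible derivative with respect to the $s$ durations, at arbitrarily small positive durations.

Apply it at $(\bar u,0)\in\mathbb R^{d+1}$ to the fields $(f_0+\theta_\pm g,1)$, where $\theta_\pm\in\operatorname{int}I$ are distinct. The $d$ differences of consecutive columns of the derivative are independent. Each is a multiple of $(g,0)$, transported by the linearized flow from a switching time to the final time. So these $d$ transported copies of $g$ span $\mathbb R^d$.

Approximate this input on a grid of step $\Delta t$. Differentiate the final state with respect to the input on a step containing a switching time, and divide by $\Delta t$. As $\Delta t\to0$, the result converges to the corresponding transported vector. Hence some $d\times d$ minor is nonzero for one step size and one input sequence.

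With that sequence fixed, the minor is analytic in $\Delta t>0$, since trajectories remain in $N$. It has at most countably many zeros. Exclude these and the rational multiples of the period. For any remaining $\Delta t$, the rank condition holds on a neighbourhood of $\bar u$. Every sampled trajectory from $N$ under the constant input $\bar\theta$ enters that neighbourhood, so the condition holds on $N$. ∎

### Lorenz system

**Proof of Proposition 3.** Use the global coordinates $x$, $v=10(y-x)$ and $w=z-x^2/20$. The exact linearizability of this system through $\rho$ is known [21]. The equations become

$$\dot x=v,\qquad \dot v=-11v+10x\Big(\rho-1-w-\frac{x^2}{20}\Big),\qquad \dot w=-\frac83w+\frac{13}{15}x^2 .\tag{10}$$

(a) The input field is a multiple of $g_0=(0,x,0)$. Its bracket with the field (10) is $g_1=(x,-11x-v,0)$. The bracket of $g_1$ with (10) has third component $\frac{26}{15}x^2$. These three fields span wherever $x\neq0$.

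An orbit with $x\equiv0$ lies on the $z$-axis, where $\dot z=-\frac83z$. So every periodic orbit has a point with $x\ne0$, and Lemma 8 applies.

(b) The last equation of (10) gives

$$w_1-e^{-8t_*/3}w_0=\frac{13}{15}\int_0^{t_*}e^{-8(t_*-t)/3}x(t)^2\,dt .\tag{11}$$

The right side is positive, which proves necessity.

For sufficiency, choose a smooth function $x(t)$ with the prescribed values of $x$ and $\dot x$ at both ends. If the two values of $x$ have the same sign, choose it without zeros. Otherwise give it a single zero $t_1$, near which it is a nonzero multiple of $1-e^{-11(t-t_1)}$.

By making $|x|$ small outside short intervals at the ends, we can make the right side of (11) smaller than the left. Multiply $x$ by $1+sb(t)$, where $b\ge0$ is a smooth bump supported away from the ends and from $t_1$. By the intermediate value theorem, (11) holds for some $s>0$.

Define $w$ by its equation in (10), and set

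$$\rho=1+w+\frac{x^2}{20}+\frac{\ddot x+11\dot x}{10x}.$$

The numerator of the last term vanishes near $t_1$. So $\rho$ is continuous, and it produces the required solution.

(c) Every compact invariant set other than the origin contains a point with $x\neq0$. The backward orbit of that point is bounded, so $w=\frac{13}{15}\int_{-\infty}^0e^{8t/3}x^2\,dt>0$ there. By (b), a point of $\Gamma$ can be steered exactly to a point of $A$ in a sufficiently long time.

Choose $S$ and $J$ to contain the path and the input in their interiors. Step approximations of the input land arbitrarily close to $A$ as $\Delta t\to0$. The stability of $A$ then gives feasibility. ∎

### Generic power system model

**Proof of Proposition 4.** The state is $(\delta_m,\omega,\delta,V)$. In this subsection the symbols follow the model in [7,18], with the load time constant written $T_L$. Its four equations are equivalent to

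$$\begin{aligned}
\dot\delta_m&=\omega,\\
M\dot\omega&=-d_m\omega+P_m-E_mY_mV\sin(\delta_m-\delta),\\
K_{qw}\dot\delta&=-K_{qv2}V^2-K_{qv}V+Q(\delta_m,\delta,V)-Q_0-Q_1,\\
\dot w&=-K_{pv}V-E_0'Y_0'V\sin\delta+E_mY_mV\sin(\delta_m-\delta)-P_0-P_1,
\end{aligned}$$

where $w=T_LK_{pv}V+K_{pw}\delta$ and $Q$ is analytic. The constants $M,E_m,Y_m,T_L,K_{qw},K_{pv},K_{pw}$ are nonzero.

In the coordinates $(\delta_m,\omega,w,\delta)$, the input field is a multiple of $\partial_\delta$. The voltage $V$ is an affine function of $\delta$ with nonzero slope. Repeated brackets with $\partial_\delta$ give the fields $Y_j=\partial_\delta^jf$ for $j\ge1$, whose $\delta_m$-components vanish identically.

We claim that their $(\omega,w)$-components span the plane at every point. Otherwise, by analyticity, some nontrivial combination $c_1\dot\omega+c_2\dot w$ is constant in $\delta$. This means that

$$V(\delta)\,\big(s(\delta)-c_2K_{pv}\big)$$

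is constant, where $s$ is a linear combination of $\sin\delta$ and $\cos\delta$. Since $|V(\delta)|\to\infty$ as $\delta\to\infty$, the periodic factor must vanish identically. Its mean gives $c_2=0$. Then $c_1\sin(\delta_m-\delta)\equiv0$ gives $c_1=0$, a contradiction.

At any point, choose $Y_j$ with nonzero $\omega$-component. Because $\dot\delta_m=\omega$, the bracket $[Y_j,f]$ has nonzero $\delta_m$-component there. Together with $\partial_\delta$ and the fields $Y_j$, it spans $\mathbb R^4$. Lemma 8 applies. ∎

### Lower bound on the amount of data

Fix $\varrho>1$, $I=[-h,h]$ with $h<1$, and $\theta_*=1$. For small $\xi$, let $j=\lfloor\log(1/\xi)/\log\varrho\rfloor$ and consider

$$\dot u=-u+\theta/2\pm2\xi\theta^j .$$

Both families satisfy (H1). Their maps are bounded uniformly in $\xi$ on the product of Bernstein ellipses with parameter $\varrho$. Their target equilibria are $4\xi$ apart.

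From a common starting point and under the same inputs in $I$, their trajectories differ by at most $4\xi h^j$. The Kullback–Leibler divergence between the two data laws is therefore at most $8n\xi^2h^{2j}/\sigma^2$, even for adaptively chosen inputs.

The Bretagnolle–Huber inequality [22] says that the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. Locating the target within $\xi$, with failure probability at most $\delta<1/4$ for both families, thus requires

$$n\ \ge\ \frac{\sigma^2h^2}{8}\,(1/\xi)^{\,2+2\log(1/h)/\log\varrho}\,\log\frac1{4\delta}.$$

The dependence on $\delta$ in (2) is therefore optimal in order. The dependence on $\xi$ is optimal up to the constant and the iterated logarithm in the exponent.
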